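# A short proof of quantum modularity for Brieskorn homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putrov and Singh conjectured a strong form of quantum modularity for Witten–Reshetikhin–Turaev invariants and proved it for Brieskorn homology spheres. We give a short proof of their theorem that uses no modular forms. The integrality of the coefficients, which is the longest part of the original proof, follows from the fact that four residues add up to zero. The rest is one Gauss sum and one contour shift. The proof works at all roots of unity.

## 1. Introduction

Let $p_1,p_2,p_3\ge 2$ be pairwise coprime, and let $M=\Sigma(p_1,p_2,p_3)$ be the Brieskorn sphere, oriented as in [H, PS]. Put
$$e(x)=e^{2\pi i x},\qquad P=p_1p_2p_3,\qquad \hat p_j=P/p_j,\qquad m_*=P-\hat p_1-\hat p_2-\hat p_3 .$$
For the Poincaré sphere $\Sigma(2,3,5)$ the geometry is spherical and $m_*=-1$; there we set $\kappa=1$. In all other cases the geometry is $\widetilde{SL(2,\mathbb R)}$ and $m_*>0$; there we set $\kappa=0$. Square roots are principal.

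Let $\tau_M(\xi)$ be the $SU(2)$ Witten–Reshetikhin–Turaev (WRT) invariant at a root of unity $\xi$, normalized by $\tau_{S^3}=1$. Put $W(\xi)=(\xi-1)\tau_M(\xi)$, with $W(1)=0$. A *flat connection* will mean a connected component of $\operatorname{Hom}(\pi_1M,SL(2,\mathbb C))$. The geometric flat connection is denoted by $A_*$; its definition is recalled in §3.

**Theorem.** *For each flat connection $A$ there are a lift $\mathrm{CS}[A]\in\mathbb Q$ of its Chern–Simons invariant, a function $P_A$ on roots of unity, and a series $I_A(t)\in t^{\delta_A/2}\mathbb C[[t]]$ with $\delta_A\in\mathbb Z$, such that the following hold.*

**(a)** *For each $n\geq1$, the values of $P_A$ at the primitive $n$-th roots of unity are given by a single polynomial with integer coefficients.*

**(b)** *There is an integer $\delta$ such that, for every root of unity $\xi$,*
$$P_{A_*}(\xi)=\xi^{\delta}W(\xi)-\kappa .$$
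*For the Poincaré sphere the lift is $\mathrm{CS}[A_*]=-1/120$.*

**(c)** *Fix an integer $s\ne0$. As $r\to+\infty$ through integers coprime to $s$, we have to all orders*
$$W\big(e(s/r)\big)\simeq\sum_A e\Big(\frac rs\,\mathrm{CS}[A]\Big)\,P_A\big(e(-r/s)\big)\,I_A(s/r).$$

### Previous results

For $r$ odd and $s\equiv1 \pmod 4$, this is Theorem 1 of Putrov and Singh [PS]. It is the Brieskorn case of their Conjecture 1, which extends conjectures of Zagier [Z] and Wheeler [W]. The expansion for $s=1$ goes back to Lawrence–Rozansky [LR], Lawrence–Zagier [LZ] and Hikami [H].

The proof in [PS] is the only one I know of. It writes $W$ as a limit of an Eichler integral, using a surgery formula at general roots of unity. It then quotes from [H] the $S$-matrix of a vector-valued modular form of weight $3/2$ and the near-modularity of its Eichler integrals. Integrality is proved for roots of odd order in [PS, Appendix B], through three lemmas and several pages of computation with weighted quadratic Gauss sums.

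### What is new

The main new step is Lemma 1, which replaces that appendix by a short orbit count.

The group $\{\pm1\}^3$ acts on residues modulo $2P$ by the Atkin–Lehner involutions of [EZ]. Their role for Brieskorn spheres is known [C+]. At a root of unity of order $n$, we lift this action to residues modulo $2Pn$. Each orbit then contributes either $0$ or a root of unity, so no cancellation between orbits is needed. For $n=1$ this recovers an evaluation that Hikami [H] obtained by cases.

The same action labels the flat connections, disposes of the singular terms in the Gauss sum, and removes the need for an $S$-matrix.

The other two lemmas adapt known methods and are proved in full. Lemma 2 follows [LZ, H], and reaches general roots of unity by Galois conjugation. Lemma 3 is a contour shift of the kind used in [LR, GMP, AM, HLSS]. We use a damping factor linear in the summation index, as in [CM], which lets us work directly at rational points.

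Apart from textbook facts, we quote only three standard topological inputs, stated in §3. They are the surgery formula at $e(1/r)$, the list of flat connections, and the description of the geometric structure.

The proof also gives somewhat more than [PS]. There are no congruence conditions on $r$ and $s$, the coefficients of $P_A$ are explicit, and (c) comes from an exact identity.

## 2. Sign changes and integrality

Let $N=N_1N_2N_3$, with pairwise coprime factors. By the Chinese remainder theorem, a residue modulo $2N$ is the same as a triple of residues modulo $2N_1,2N_2,2N_3$ of equal parity. So $G=\{\pm1\}^3$ acts on $\mathbb Z/2N$ by
$$\epsilon\cdot l\equiv\epsilon_j\,l\pmod{2N_j},\qquad j=1,2,3.$$
Write $\operatorname{sgn}\epsilon=\epsilon_1\epsilon_2\epsilon_3$. Then
$$(\epsilon\cdot l)^2\equiv l^2 \pmod{4N},\qquad\qquad \sum_{\operatorname{sgn}\epsilon=1}\epsilon\cdot l\equiv0\pmod{2N}.\tag{1}$$
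The first congruence holds modulo each $4N_j$. The second holds modulo each $2N_j$, because $\epsilon_j$ takes each sign twice.

Take first $N_j=p_j$. Call an integer *admissible* if no $p_j$ divides it. The group $G$ acts freely on the admissible residues modulo $2P$. For admissible $m$, define an odd $2P$-periodic function by
$$f_m(l)=\begin{cases}\operatorname{sgn}\epsilon&\text{if } l\equiv\epsilon\cdot m \pmod{2P},\\ 0&\text{if } l \text{ is not in the orbit of } m.\end{cases}$$
For a root of unity $\zeta$, put
$$P_m(\zeta)=\frac12\lim_{y\to0^+}\sum_{l>0}f_m(l)\,\zeta^{(l^2-m^2)/4P}\,e^{-ly}.\tag{2}$$
By (1), the exponent of $\zeta$ is an integer whenever $f_m(l)\neq0$.

**Lemma 1.** *The limit (2) exists. If $\zeta$ has order $n$, then $P_m(\zeta)$ is a sum of at most $n$ terms $\pm\zeta^{d}$, whose signs and exponents do not depend on which primitive $n$-th root $\zeta$ is chosen.*

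*Proof.* Put $N=Pn$. The function $C(l)=f_m(l)\zeta^{(l^2-m^2)/4P}$ is odd and $2N$-periodic, so its sum over a period is zero. Hence
$$P_m(\zeta)=\frac12\lim_{y\to0^+}\frac{\sum_{0<l<2N}C(l)e^{-ly}}{1-e^{-2Ny}}=-\frac1{4N}\sum_{0<l<2N}l\,f_m(l)\,\zeta^{(l^2-m^2)/4P}.\tag{3}$$

Distribute the prime-power factors of $N$ to get $N=N_1N_2N_3$ with the $N_j$ pairwise coprime and $p_j\mid N_j$. The action of $G$ modulo $2N$ lifts its action modulo $2P$. So the $8n$ nonzero terms of (3) fall into $n$ free orbits. By (1), the power of $\zeta$ is constant on each orbit.

Fix an orbit. Its four elements $l\in(0,2N)$ with $f_m(l)=1$ are related by the sign changes with $\operatorname{sgn}\epsilon=1$. By (1), their sum is $2Nk$ with $k\in\{1,2,3\}$. The other four elements are the numbers $2N-l$, whose sum is $2N(4-k)$. The orbit therefore contributes its power of $\zeta$ with coefficient
$$-\frac{2Nk-2N(4-k)}{4N}=2-k\in\{1,0,-1\}.\qquad\blacksquare$$

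*Example.* Take $(p_1,p_2,p_3)=(2,3,7)$, $m=1$ and $n=3$, so that $2N=252$. The three quadruples are
$$\{1,55,71,125\},\qquad\{41,85,139,239\},\qquad\{155,169,209,223\}.$$
They have $k=1,2,3$ and carry the powers $1,\zeta,\zeta^2$. Thus $P_1(\zeta)=1-\zeta^2$.

## 3. The topological input

### The surgery formula

Define the even meromorphic function
$$F(x)=-\frac{4}{\sin\pi x}\prod_{j=1}^3\sin\frac{\pi x}{p_j}.$$
It is regular at $0$. The formula of Lawrence and Rozansky ([LR]; see also [H, Proposition 1]) is
$$e(\Delta/r)\,W\big(e(1/r)\big)=\frac{1}{2\sqrt{-2iPr}}\sum_{\substack{k \bmod 2Pr\\ r\nmid k}}e\Big(-\frac{k^2}{4Pr}\Big)F\Big(\frac kr\Big).\tag{4}$$
For $r=1$ both sides are zero. Here
$$\Delta=\frac\phi4-\frac12,\qquad \phi=-24\lambda-P\Big(1-\sum_jp_j^{-2}\Big),$$
where $\lambda\in\mathbb Z$ is the Casson invariant of $M$ (for this form of $\phi$ see [LR, §4] or [AM]). Expanding $m_*^2$ gives
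$$\delta:=\Delta-\frac{m_*^2}{4P}=-6\lambda-1-\frac12\prod_j(p_j-1)\in\mathbb Z.\tag{5}$$

### The flat connections

Choose integers $q_j$ with $\sum_j q_j\hat p_j=1$. Then
$$\pi_1M=\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_j^{p_j}h^{q_j}=1,\ x_1x_2x_3=1\rangle .$$
We use the following classification [FS, BC, AM]. The nontrivial flat connections correspond bijectively to the possible values of
$$\rho(h)=(-1)^a,\qquad \operatorname{tr}\rho(x_j)=2\cos(\pi l_j/p_j),$$
where $a,l_j$ are integers with $p_j\nmid l_j$ and $l_j\equiv aq_j\pmod 2$. The Chern–Simons invariant is $-(\sum_j l_j\hat p_j)^2/4P$ modulo $1$.

Since $q_j$ is invertible modulo $p_j$, the congruences $m\equiv a\pmod 2$ and $mq_j\equiv l_j\pmod{2p_j}$ determine a unique residue $m$ modulo $2P$. It is admissible, and changing the signs of the $l_j$ changes $m$ by the action of $G$. So **the nontrivial flat connections are the $G$-orbits of admissible residues modulo $2P$.**

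Write $A_m$ for the connection with $a=m$ and $l_j=mq_j$. Since $\sum_j l_j\hat p_j=m$, its Chern–Simons invariant is $-m^2/4P$ modulo $1$.

### The geometric connection

The geometric structure gives a homomorphism $\pi_1M\to PSL(2,\mathbb C)$, namely the action on the universal cover $\mathbb H^2$ or $S^2$ of the base orbifold. By definition, $A_*$ is its unique lift to $SL(2,\mathbb C)$.

This homomorphism kills $h$ and sends the $x_j$ to the standard rotations generating the triangle group [S]. These rotations have lifts $\gamma_j\in SL(2,\mathbb C)$ with eigenvalues $e^{\pm\pi i/p_j}$ and with $\gamma_1\gamma_2\gamma_3=-1$ [M, §3].

We claim that $A_*=A_{m_*}$. Since $m_*q_j\equiv-\hat p_jq_j\equiv-1\pmod{p_j}$, the integer $m_*$ is admissible, and $k_j=(m_*q_j+1)/p_j$ is an integer. Moreover,
$$k_1+k_2+k_3=\frac{m_*}{P}+\sum_j\frac1{p_j}=1 .$$
So the matrices $\rho(x_j)=(-1)^{k_j}\gamma_j$ have product $1$ and eigenvalues $e^{\pm\pi i m_*q_j/p_j}$. Together with $\rho(h)=(-1)^{m_*}$, they satisfy the relations of $\pi_1M$ and define the required lift. This proves the claim.

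Fix a set $\mathcal L$ of integers representing the admissible orbits, with $m_*\in\mathcal L$. For $m\in\mathcal L$, define
$$\mathrm{CS}[A_m]=-\frac{m^2}{4P},\qquad P_{A_m}=P_m .$$
For the trivial connection take $\mathrm{CS}=0$ and $P_{\rm triv}=1$. Lemma 1 now proves **(a)**. For the Poincaré sphere we have $\mathrm{CS}[A_*]=-1/120$, as required.

## 4. The geometric coefficient is the WRT invariant

Let $\operatorname{Im}x>0$ and $u=e(x/2P)$. The geometric series gives
$$F(x)=\frac{\prod_j(u^{-\hat p_j}-u^{\hat p_j})}{u^{-P}-u^{P}}=\sum_{k\ge0}\sum_{\epsilon\in G}(\operatorname{sgn}\epsilon)\,u^{(2k+1)P-\sum_j\epsilon_j\hat p_j}.$$
Modulo $2p_j$, every multiple of $p_j$ equals its negative. So the exponent is congruent to $\epsilon\cdot m_*$ modulo $2P$.

If $\kappa=0$, the exponents are exactly the positive integers in the support of $f_{m_*}$. If $\kappa=1$, the only difference is that $-1$ occurs and $1$ does not; in that case $f_{m_*}(\mp1)=\pm1$. Thus in both cases
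$$F(x)=\kappa(u+u^{-1})+\sum_{l>0}f_{m_*}(l)u^l=:\sum_{l\ge-1}c(l)\,e(lx/2P).\tag{6}$$

For $t\in\mathbb Q$ and $y>0$, put
$$Z_y(t)=\frac12\sum_{l\geq -1} c(l)\,e(tl^2/4P)\,e^{-\pi ly/P}.$$
By (2), and because $m_*^2=1$ when $\kappa=1$,
$$Z(t):=\lim_{y\to0^+}Z_y(t)=e(tm_*^2/4P)\,\big(P_{m_*}(e(t))+\kappa\big).\tag{7}$$

**Lemma 2.** *For every $t\in\mathbb Q$ we have $e(\Delta t)W(e(t))=Z(t)$. Equivalently, by (5) and (7), statement* **(b)** *holds.*

*Proof.* First let $t=1/r$. Recall Gauss's evaluation $\sum_{k\bmod 2Pr}e(-k^2/4Pr)=\sqrt{-2iPr}$. Inserting (6) and completing the square gives
$$\frac1{2\sqrt{-2iPr}}\sum_{k\bmod 2Pr}e\Big(-\frac{k^2}{4Pr}\Big)F\Big(\frac kr+iy\Big)=Z_y(1/r).$$
As $y\to0$, the terms with $r\nmid k$ tend to the right side of (4). The terms with $k=rl$ add up to a constant times
$$\frac1{\sin\pi iy}\sum_{l\bmod 2P}(-1)^l\,e\Big(-\frac{rl^2}{4P}\Big)\prod_j\sin\frac{\pi(l+iy)}{p_j}.$$
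The weight $(-1)^le(-rl^2/4P)$ is $G$-invariant by (1). We may therefore replace the product by its average over $G$, which is
$$\prod_j\cos\frac{\pi l}{p_j}\,\sin\frac{\pi iy}{p_j}=O(y^3).$$
So these terms contribute $O(y^2)$. This proves (b) at $\xi=e(1/r)$.

By its definition, the WRT invariant at order $r\geq2$ is a fixed rational function over $\mathbb Q$, evaluated at a primitive $4r$-th root of unity $\xi^{1/4}$. By Lemma 1, $P_{m_*}(\xi)$ is a fixed integer polynomial in $\xi$. Since $\delta\in\mathbb Z$, Galois conjugation gives (b) at every primitive $r$-th root of unity. $\blacksquare$

## 5. The transformation law

The poles of $F$ are simple and lie at integers. The residue at an integer $l$ is
$$R(l)=-\frac4\pi(-1)^l\prod_j\sin\frac{\pi l}{p_j}.$$
It vanishes exactly when $l$ is not admissible, and $R(\epsilon\cdot l)=(\operatorname{sgn}\epsilon)R(l)$. Hence
$$R(l)=\sum_{m\in\mathcal L}R(m)f_m(l).\tag{8}$$

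On the lines $e^{\pm\pi i/4}\mathbb R$, the function $F$ has no poles and is $O(e^{|x|})$. So for real $t\neq0$ we can define
$$J(t)=\frac12\int_{\mathbb R}e^{-\pi v^2}F\big(v\sqrt{-2iPt}\,\big)\,dv .$$

**Lemma 3.** *For every rational $t\ne0$,*
$$Z(t)=J(t)+\frac{2\pi}{\sqrt{2iPt}}\sum_{m\in\mathcal L}R(m)\,e\Big(-\frac{m^2}{4Pt}\Big)P_m\big(e(-1/t)\big).$$

*Proof.* Replacing $t$ by $-t$ conjugates both sides, so assume $t>0$. Put $g=\sqrt{-2iPt}$ and, for $y>0$,
$$K_y(x)=e\Big(-\frac{(x-iy)^2}{4Pt}\Big)=e^{-\pi(x-iy)^2/g^2}.$$
Let $\Gamma$ be the line $g\mathbb R=e^{-\pi i/4}\mathbb R$, oriented from left to right. Substituting $x=gv$ gives the Gaussian integral
$$\int_\Gamma K_y(x)\,e(lx/2P)\,dx=g\,e(tl^2/4P)\,e^{-\pi ly/P}.\tag{9}$$

Let $\Gamma_y$ follow $\Gamma$ down to height $y/2$ and then run horizontally to the right. The wedge between the two contours consists of the points $x=a+ib$ with $-a\le b\le y/2$. In this wedge,
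$$|K_y(x)|=e^{-\pi a(y-b)/Pt},\qquad y-b\ge\max(y/2,|b|).$$
On the vertical lines $a\in\frac12+\mathbb Z$, each of the functions $F(x)$ and $e(lx/2P)$ is $O(e^{B|b|})$ for some constant $B$, uniformly in $a$. Its integral against $K_y$ over the corresponding cross-section of the wedge is therefore $O\big(ae^{-(\pi a/Pt-B)y/2}\big)$, which tends to $0$ as $a\to+\infty$. So the residue theorem applies to the wedge.

In particular, (9) also holds with $\Gamma_y$ in place of $\Gamma$. On $\Gamma_y$ the series (6) converges uniformly and $K_y$ is integrable, so we may integrate term by term. The poles of $F$ in the wedge are those at positive integers. We obtain
$$2g\,Z_y(t)=\int_{\Gamma_y}K_yF\,dx=\int_\Gamma K_yF\,dx-2\pi i\sum_{l>0}R(l)K_y(l).$$

Now let $y\to0$. The integral over $\Gamma$ tends to $2gJ(t)$, by dominated convergence. Also
$$K_y(l)=e(y^2/4Pt)\;e(-l^2/4Pt)\;e^{-\pi ly/Pt}.$$
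So, by (8) and (2), the last sum tends to
$$2\sum_{m\in\mathcal L}R(m)\,e(-m^2/4Pt)\,P_m(e(-1/t)).$$
Divide by $2g$ and use $ig=\sqrt{2iPt}$. $\blacksquare$

### Proof of (c)

For $m\in\mathcal L$, set
$$I_{A_m}(t)=\frac{2\pi R(m)}{\sqrt{2iPt}}\,e(-\Delta t).$$
This is a nonzero element of $t^{-1/2}\mathbb C[[t]]$. (For $t<0$, read $t^{1/2}$ as $e^{-\pi i/4}\sqrt{it}$.) With $t=s/r$, Lemmas 2 and 3 give the exact identity
$$W\big(e(s/r)\big)=e(-\Delta t)J(t)+\sum_{A\ne\mathrm{triv}}e\Big(\frac rs\mathrm{CS}[A]\Big)P_A\big(e(-r/s)\big)I_A(t).\tag{10}$$

It remains to expand $J$. For each $K\geq1$, on the lines $e^{\pm\pi i/4}\mathbb R$ we have
$$F(x)=\sum_{k<K}\frac{F^{(2k)}(0)}{(2k)!}x^{2k}+O\big(|x|^{2K}e^{|x|}\big).$$
Since $\int_{\mathbb R}e^{-\pi v^2}v^{2k}\,dv=(2k)!/\big(k!\,(4\pi)^k\big)$, it follows that, as $t\to0$,
$$J(t)=\frac12\sum_{k<K}\frac{F^{(2k)}(0)}{k!}\Big(\frac{Pt}{2\pi i}\Big)^k+O(|t|^K).$$
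Thus the first term on the right of (10) has the asymptotic expansion
$$I_{\rm triv}(t)=\frac{e(-\Delta t)}2\sum_{k\ge0}\frac{F^{(2k)}(0)}{k!}\Big(\frac{Pt}{2\pi i}\Big)^k\in\mathbb C[[t]].$$
This proves **(c)** and completes the proof of the Theorem. $\blacksquare$
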